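# Lorentz-covariant coherent states on minimal covariant quantum space-time

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct coherent states on minimal covariant quantum space-time $\mathcal M^{1,3}_0$ which are exactly covariant under its isometry group $SO(3,1)$, and which resolve the identity exactly with respect to the symplectic volume form. At late times they saturate the uncertainty relations to leading order, with comoving variances $\frac12 r|x^4|+O(r^2)$ on the entire space-like hyperboloid. The associated quantization map is positive, unital and trace-preserving. We prove that it reproduces products and Poisson brackets in operator norm, with relative error $O(r/|x^4|)$ uniformly in space. For the known $SO(4)$-covariant states, the semi-classical regime covers only a finite volume at any given cosmic time. We also show that no positive unital quantization map is covariant under $SO(4,1)$.

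## 1 Introduction

A matrix background can serve as space-time only if its operators can be translated into functions with controlled errors. Coherent states provide the usual dictionary. They should be well localized, complete, and compatible with the symmetries of the background. On a non-compact space it is not clear that these requirements can be met together.

We study this question for the covariant quantum space-times $\mathcal M^{1,3}_n$ [2, 3], which are backgrounds for the IKKT model [4] built from the doubleton representations $\mathcal H_n$ of $SO(4,2)$. They describe an $S^2$ bundle over a $k=-1$ FLRW geometry. The coordinate $x^4$ measures cosmic time, with a Big Bounce at $x^4=0$. The isometry group $SO(3,1)$ acts by rotations and translations of the space-like slices $H^3$.

Manta and Steinacker [1] found a semi-classical regime in the minimal case $n=0$, by projecting oscillator coherent states to $\mathcal H_0$. Their states are over-complete and covariant under $SO(4)$. The uncertainties are of order $\sqrt{r x^0}$, where $r$ is the length scale of the background, and the completeness measure is identified at late times. These states are of Barut–Girardello type [5], for which exact Bessel measures are known [6, 7]. A different family, adapted to the continuous Coulomb spectrum, appears in [8].

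However, $SO(4)$ is not the isometry group, and $x^0$ is unbounded on every slice. Outside a finite volume, these states do not even distinguish the two sides of the Bounce. An individual state can be moved elsewhere by a group element, as indicated in [1], but we will see that the Lorentz-transported states admit no invariant completeness relation. Later work relies on the same construction [9, 10], or on states localized in a patch [11].

In this paper we obtain a global and quantitative semi-classical description:

1. We construct an exactly $SO(3,1)$-covariant family of unit vectors which is complete with respect to the exact symplectic volume form, eq. (20).
2. We show that these states are optimally localized at late times, with the sharp constant and uniformly in space, eq. (22).
3. We prove operator norm estimates for products and commutators of quantized functions, with no decay assumption in space, eqs. (26)–(28). For localized functions, the matrix d'Alembertian reduces to its Poisson counterpart, eq. (29).
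4. We show that the covariance cannot be enlarged to $SO(4,1)$, section 5.

For $|x^4|\ge 2r$, the new states are obtained from those of [1] by applying one factor of $X^4$ and then a Lorentz transformation. In a layer of width $O(r)$ around the Bounce we use different states, for which no localization is claimed.

Completeness is analyzed by the Plancherel method of wavelet theory [12]. The main new ingredients are a Bessel sum rule and a positivity estimate. The norm estimates combine standard wave packet calculus [13, 14] with a bound on distant overlaps.

## 2 Algebraic structure and semi-classical geometry

### 2.1 Oscillator realization of $\mathcal H_0$

We set $r=1$ and write the oscillator construction of [1] in position space,

$$\mathcal H_0=\{\psi\in L^2(\mathbb C^2):\ \psi(e^{i\alpha}q)=\psi(q)\}.$$

Identify $\mathbb C^2\cong\mathbb R^4$, with real scalar product denoted by a dot, and let $p=-i\nabla_q$. With $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$, the generators are

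$$X^\mu=\tfrac14(p\cdot\sigma^\mu p+q\cdot\bar\sigma^\mu q),\qquad T^\mu=\tfrac14(p\cdot\sigma^\mu p-q\cdot\bar\sigma^\mu q),\qquad D:=X^4=\tfrac14(q\cdot p+p\cdot q).\tag{1}$$

For $\eta=\mathrm{diag}(-1,1,1,1)$ they satisfy

$$[T^\mu,X^\nu]=i\eta^{\mu\nu}X^4,\qquad [X^4,X^\mu]=iT^\mu,\qquad [X^4,T^\mu]=iX^\mu .\tag{2}$$

The connected Lorentz group acts through $g\in SL(2,\mathbb C)$, and $D$ generates dilations:

$$(U(g)\psi)(q)=\psi(g^{-1}q),\qquad (e^{isD}\psi)(q)=e^s\psi(e^{s/2}q).\tag{3}$$

### 2.2 The sphere bundle over space-time

The classical phase space is the quotient $\{\mathrm{Im}\,q^\dagger p=0\}/U(1)$ with the origin removed. It carries the functions $x^a,t^\mu$ defined by (1). Let $\mathcal M$ be the open dense subset $x^4\neq0$.

Each level set $x^4=\lambda\ne0$ is the Lorentz orbit of the reference point

$$\xi_\lambda:\qquad q=(\sqrt{2|\lambda|},0),\qquad p=\mathrm{sgn}(\lambda)\,q ,$$

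whose stabilizer is the diagonal $U(1)\subset SU(2)$. We can therefore label points as $\xi=(\lambda,u,v)$, with

$$x^\mu=|\lambda|u^\mu,\qquad t^\mu=|\lambda|v^\mu,\qquad x^4=\lambda .\tag{4}$$

Here $u\in H^3$, and $v$ is a unit vector orthogonal to $u$, which parametrizes the $S^2$ fiber. This is the bundle with $x_ax^a=0=x_\mu t^\mu$ that is interpreted as twistor space in [1]. *Comoving components* at $g\xi_\lambda$ refer to the Lorentz frame transported by $g$.

At $\xi_\lambda$ we have $\{t^i,x^j\}=\lambda\delta^{ij}$ and $\{x^i,x^j\}=\{t^i,t^j\}=0$. The Liouville measure divided by $(2\pi)^3$ is therefore

$$\Omega=\frac{\lambda^2d\lambda}{2\pi^2}\,du\,\frac{d^2v}{4\pi}=\frac{d^4x}{2\pi^2|x^4|}\,\frac{d^2v}{4\pi},\tag{5}$$

in agreement with [1]. We normalize the Haar measure $dg$ so that it projects to $du\,d^2v/4\pi$.

Distances $d(\xi,\xi')$ are measured with $d\lambda^2/\lambda^2$ plus a fixed Lorentz-invariant Riemannian metric on the space of pairs $(u,v)$. The two sheets $\lambda\gtrless0$ are at infinite distance. Each sheet is homogeneous under Lorentz transformations and rescalings of $\lambda$. We write $\|f\|_j$ for the supremum of the covariant derivatives of $f$ of order at most $j$.

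### 2.3 Harmonic analysis under $SO(3,1)$

The Mellin transform $\psi\mapsto\hat\psi(\omega)$ in $|q|$ diagonalizes $D$. The generalized eigenspace $D=\omega$ consists of functions homogeneous of degree $-2+2i\omega$. It carries the principal series representation $\pi_\omega$ on $L^2(S^2)$, with spherical function $\sin(\omega\chi)/(\omega\sinh\chi)$.

Each $\pi_\omega$ occurs twice in $\mathcal H_0$, once on either side of the Bounce. Indeed, the unitary involution

$$(\mathcal R\psi)(q)=\frac1{(2\pi)^2}\int d^4q'\,e^{i\,\mathrm{Re}(q_1q_2'-q_2q_1')}\psi(q')\tag{6}$$

commutes with $U(g)$ and anticommutes with $D$. We thus describe $\psi$ by two components and their $2\times2$ Gram matrix,

$$\psi^1=\hat\psi(\omega),\qquad\psi^2=\widehat{\mathcal R\psi}(\omega),\qquad\Gamma_\psi^{ab}(\omega)=\langle\psi^b|\psi^a\rangle,\qquad\omega>0 .\tag{7}$$

We use the Plancherel theorem for $SL(2,\mathbb C)$ [15] in its inversion form [12]. If $A(\omega)$ has integrable trace norm, then

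$$\int dg\,\Big|\int_0^\infty d\omega\ \mathrm{tr}\big(\pi_\omega(g)^\dagger A(\omega)\big)\Big|^2=2\pi^2\int_0^\infty\frac{d\omega}{\omega^2}\,\|A(\omega)\|_{HS}^2 ,$$

where both sides may be infinite. Taking $A=\sum_a|\varphi^a\rangle\langle\psi^a|$ gives

$$\int dg\,|\langle U(g)\psi|\varphi\rangle|^2=2\pi^2\int_0^\infty\frac{d\omega}{\omega^2}\sum_{a,b}\Gamma^{ab}_\psi\,\langle\varphi^a|\varphi^b\rangle .\tag{8}$$

The integrands are non-negative. Hence a family $U(g)\psi_\lambda$ resolves the identity with measure $\Omega$ if and only if

$$\int_{\mathbb R}\lambda^2d\lambda\ \Gamma_{\psi_\lambda}(\omega)=\omega^2\,\mathbb 1_2\qquad\text{for almost all }\omega>0 .\tag{9}$$

## 3 Covariant coherent states

### 3.1 Projected oscillator states

Consider the oscillator coherent state centered at $\xi_{k/2}$, for real $k$. Averaging over $U(1)$ gives the corresponding state of [1], up to normalization:

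$$\phi_k(q)=\frac1\pi I_0(\kappa|q_1|)\,e^{-|q|^2/2},\qquad\kappa^2=2ik .\tag{10}$$

In particular, $\phi_0$ is the normalized lowest weight state. We will need Weber's integral [16, §13.31],

$$\int_0^\infty e^{-\varrho^2/c}I_\nu(\kappa\varrho)I_\nu(\kappa'\varrho)\,2\varrho\,d\varrho=c\,e^{c(\kappa^2+\kappa'^2)/4}I_\nu(c\kappa\kappa'/2).$$

It gives $\mathcal R\phi_k=\pi^{-1}e^{ik}I_0(i\kappa|q_2|)e^{-|q|^2/2}$. Now put

$$c=\mathrm{sech}(s/2),\qquad\tau=\tanh(s/2).$$

By (3), $\langle\varphi|e^{isD}\psi\rangle=\int\bar\varphi(e^{-s/4}q)\psi(e^{s/4}q)\,d^4q$. Applying Weber's integral to $q_1$ and $q_2$, we obtain

$$G_k(s):=\langle\phi_k|e^{isD}\phi_k\rangle=c^2e^{ik\tau}I_0(kc),\qquad\langle\mathcal R\phi_k|e^{isD}\phi_k\rangle=c^2=G_0(s).\tag{11}$$

Write $G_k(s)=\int e^{is\omega}\rho_k(\omega)\,d\omega$. Then $\rho_k(\omega)=\rho_{-k}(-\omega)\geq0$, and

$$\Gamma_{\phi_k}=\begin{pmatrix}\rho_k&\rho_0\\ \rho_0&\rho_{-k}\end{pmatrix},\qquad\rho_0(\omega)=\frac{2\omega}{\sinh\pi\omega}.\tag{12}$$

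Since a Gram matrix is positive semi-definite,

$$\rho_k+\rho_{-k}\ge2\rho_0 .\tag{13}$$

**The $SO(4)$ family.** In terms of $a=(q+ip)/\sqrt2$ we have $D=\frac i4(a^\dagger\!\cdot a^\dagger-a\cdot a)$ and $[a\cdot a,a^\dagger\!\cdot a^\dagger]=8X^0$. Every projected oscillator state is an eigenvector of $a\cdot a$, so it satisfies

$$(\Delta X^4)^2=\tfrac12\langle X^0\rangle .$$

At comoving distance $\chi$ from the origin, $x^0=|x^4|\cosh\chi$. Hence $\Delta X^4$ exceeds $|x^4|$ once $\cosh\chi\gtrsim2|x^4|$.

**The transported family.** The states $U(g)\phi_k$ avoid this problem. However, the operator

$$\int d\nu(k)\int dg\ U(g)|\phi_k\rangle\langle\phi_k|U(g)^{-1}$$

is unbounded for every non-zero positive measure $\nu$. By (8), boundedness would require $\int d\nu\,(\rho_k+\rho_{-k})\le C\omega^2$. This contradicts (13) as $\omega\to0$.

The divergence is removed by applying $D$. Since $D$ anticommutes with $\mathcal R$,

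$$\Gamma_{D\phi_k}=\omega^2\begin{pmatrix}\rho_k&-\rho_0\\-\rho_0&\rho_{-k}\end{pmatrix},\qquad N(k):=\|D\phi_k\|^2=-G_k''(0)=\tfrac14\big[(k^2+2)I_0(k)+kI_1(k)\big].\tag{14}$$

### 3.2 A sum rule

The diagonal part of (9) is solved by the following identity, valid for all real $\omega$:

$$\boxed{\ \int_{\mathbb R}dk\ w(k)\,\rho_k(\omega)=1,\qquad w(k)=|k|K_1(|k|)-\tfrac12K_0(|k|).\ }\tag{15}$$

To prove it, regard $(c\cos\varphi,c\sin\varphi,\tau)$ as a point on the unit sphere. Let $R$ be its distance from $(a,0,0)$ with $a>1$, so that $R^2=1+a^2-2ac\cos\varphi$. The cylindrical expansion of the Coulomb potential [17, §3.11] gives

$$\int_{\mathbb R}dk\ K_0(a|k|)\,e^{ik\tau}I_0(kc)=\frac12\int_0^{2\pi}\frac{d\varphi}R .$$

Multiply by $c^2e^{-i\omega s}/2\pi$ and integrate over $s$, using $c^2ds=2d\tau$. All integrals converge absolutely, and

$$\int dk\ K_0(a|k|)\,\rho_k(\omega)=\frac1{2\pi}\int_{S^2}d\tau\,d\varphi\ \frac{e^{-i\omega s(\tau)}}R .$$

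The right-hand side stays bounded as $a\downarrow1$. Applying $-(a\partial_a+\frac12)$ yields

$$\int dk\ w(ak)\,\rho_k(\omega)=\frac1{4\pi}\int_{S^2}d\tau\,d\varphi\ \frac{a^2-1}{R^3}\,e^{-i\omega s(\tau)} .$$

This is the exterior Poisson integral of a bounded function which is continuous at the equator and equals $1$ there. It therefore tends to $1$ as $a\downarrow1$. On the left, monotone convergence applies to each of the two terms of $w$, since $xK_1(x)$ and $K_0(x)$ are decreasing. The $K_0$ term has a finite limit, and (15) follows.

### 3.3 Completeness relation

Two difficulties remain. The weight $w$ is negative near $k=0$, and the off-diagonal entries in (14) do not cancel. We therefore use $D\phi_k$ only for $|k|\ge3$, where $w>0$. By (15), the missing part of the identity is

$$B(\omega):=\mathbb 1_2-\int_{|k|\ge3}dk\ w\,\frac{\Gamma_{D\phi_k}}{\omega^2}=\begin{pmatrix}b&\beta\rho_0\\ \beta\rho_0&b\end{pmatrix},\qquad b=\int_{-3}^3w\rho_k\,dk,\quad\beta=\int_{|k|\ge3}w\,dk .\tag{16}$$

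The entries decrease faster than any power of $\omega$, because the $G_k$ with $|k|\le3$ form a bounded set of Schwartz functions. In appendix A.1 we show that

$$b(\omega)\ge15K_0(3)\,\rho_0(\omega),\qquad0<\beta\le7K_0(3).\tag{17}$$

Thus $B$ is positive, and can be supplied by further states.

Define $\psi_*\in\mathcal H_0$ by taking $(\psi_*^1,\psi_*^2)$ to be the first column of $\omega B(\omega)^{1/2}$, multiplied by the constant unit vector in $L^2(S^2)$. This state is $SU(2)$-invariant, and $\mathcal R\psi_*$ corresponds to the second column. Hence

$$\Gamma_{\psi_*}+\Gamma_{\mathcal R\psi_*}=\omega^2B,\qquad\|\psi_*\|^2=\int_0^\infty\omega^2b\,d\omega=\int_0^3wN\,dk .$$

We now choose the time label so that the measure becomes $\Omega$. Set $\lambda(k)^3=3\int_0^kwN\,dk'$ for $|k|\ge3$. This function is odd and increasing, and for $k\geq 3$

$$8\lambda^3=k^3+3k+3k^3I_1K_1+3k^2I_0K_1-6kI_0K_0,\qquad\lambda=\frac k2+\frac14+O(k^{-1}).\tag{18}$$

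The closed form is checked by differentiation, using $I_0K_1+I_1K_0=1/k$. Tabulated Bessel values give $\lambda_*:=\lambda(3)\approx1.86$. Let $k(\lambda)$ be the inverse function, and define the unit vectors

$$|g\xi_\lambda\rangle:=U(g)\psi_\lambda,\qquad\psi_\lambda=\begin{cases}X^4\phi_{k(\lambda)}\big/\sqrt{N(k(\lambda))},&|\lambda|\ge\lambda_*,\\ \psi_*/\|\psi_*\|,&0<\lambda<\lambda_*,\\ \mathcal R\psi_*/\|\psi_*\|,&-\lambda_*<\lambda<0.\end{cases}\tag{19}$$

Each $\psi_\lambda$ is invariant under the stabilizer of $\xi_\lambda$, so $|\xi\rangle$ is well defined for all $\xi\in\mathcal M$.

For $|\lambda|\ge\lambda_*$ we have $\lambda^2d\lambda=wN\,dk$, so this region contributes $\omega^2(\mathbb 1_2-B)$ to (9). Since $\lambda_*^3/3=\|\psi_*\|^2$, the Bounce layer $|\lambda|<\lambda_*$ contributes $\omega^2B$. We conclude

$$\boxed{\ U(g)|\xi\rangle=|g\xi\rangle,\qquad\int_{\mathcal M}\Omega\ |\xi\rangle\langle\xi|=\mathbb 1_{\mathcal H_0}\ }\tag{20}$$

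with the integral converging weakly.

### 3.4 Expectation values and uncertainties

On $q_1\ne0$ we fix the $U(1)$ gauge as $q=(y_1,y_2+iy_3)$ with $y_1>0$. The map $\psi\mapsto\sqrt{2\pi y_1}\,\psi$ identifies $\mathcal H_0$ with $L^2(\mathbb R^3_+)\subset L^2(\mathbb R^3)$. The corresponding Darboux coordinates $z=(y,\varpi)$ on $\mathcal M$ are given by

$$p=\Big(\varpi_1+i\,\frac{y_3\varpi_2-y_2\varpi_3}{y_1},\ \varpi_2+i\varpi_3\Big).$$

The inverse cosmic time plays the role of a semi-classical parameter, which we call $\hbar$. The rescaled point $\xi/\hbar:=(\lambda/\hbar,u,v)$ has coordinates $z/\sqrt\hbar$. Let $W(z)$ denote the phase space translations on $L^2(\mathbb R^3)$.

We show in appendix A.2 that, for $\xi$ in a fixed small neighborhood $\mathcal U$ of $\xi_{\pm1}$,

$$|\xi/\hbar\rangle=e^{i\theta}\,W(z/\sqrt\hbar)\,\gamma+O(\hbar^\infty),\qquad\gamma=\gamma_0+\hbar^{1/2}\gamma_1+\hbar\gamma_2,\qquad\|\gamma\|=1 .\tag{21}$$

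This expansion has the following properties:

- $\gamma_0$ is even and $\gamma_1$ is odd. At $\xi=\xi_{\pm1}$, $\gamma_0(Y)=\pi^{-3/4}e^{-|Y|^2/2}$.
- The $\gamma_i$ and all their $z$-derivatives are bounded in $\mathcal S(\mathbb R^3)$, uniformly in $\hbar$.
- The first term is supported where $\sqrt\hbar\,y$ lies in a fixed compact subset of $\mathbb R^3_+$.
- The remainder is smaller than any power of $\hbar$ in $\mathcal S(\mathbb R^4)$.

By covariance it suffices to compute expectation values at $\xi_\lambda$, with $\hbar=1/|\lambda|$. Let $A$ be one of the nine operators $X^a,T^\mu$, and let $a$ be its classical function. In the variable $\sqrt\hbar\,y$, the operator $\hbar A$ is a semi-classical differential operator with principal symbol $a$. Taylor expansion of its coefficients gives, on the profiles in (21),

$$W^{-1}\big(A-a(\xi_\lambda)\big)W=\hbar^{-1/2}A_1+A_2+O(\hbar^{1/2}).$$

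Here $A_1=\nabla a(\xi_{\pm1})\cdot(Y,-i\partial_Y)$ is odd and $A_2$ is even. From (1) we find $|\nabla a|^2=\frac14(|q|^2+|p|^2)=1$ at $\xi_{\pm1}$, so that $\|A_1\gamma_0\|^2=\frac12$.

By parity, the terms of order $\hbar^{-1/2}$ drop out of both the first and the second moment. Therefore, in comoving components and for all $\xi$ with $|x^4|\ge\lambda_*$,

$$\boxed{\ \begin{aligned}\langle X^a\rangle&=x^a+O(1),&\qquad(\Delta X^a)^2&=\tfrac12|x^4|+O(1),\\ \langle T^\mu\rangle&=t^\mu+O(1),&(\Delta T^\mu)^2&=\tfrac12|x^4|+O(1).\end{aligned}\ }\tag{22}$$

The errors do not depend on the position in $H^3$ or in the fiber. Bounded values of $|\lambda|\ge\lambda_*$ are included, since these $\psi_\lambda$ form a bounded set of Schwartz functions.

The constant $\frac12$ is optimal. By (2), every state satisfies

$$(\Delta X^\mu)^2+(\Delta T^\mu)^2\ge2\,\Delta X^\mu\Delta T^\mu\ge|\langle X^4\rangle|$$

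for each $\mu$, and (22) saturates all four relations up to $O(1)$. In particular, the fiber is resolved down to angles of order $|x^4|^{-1/2}$.

Iterating the same expansion gives

$$\big\|(A-a(\xi))^l|\xi\rangle\big\|\le C_l\,|\lambda|^{l/2},\qquad|\lambda|\ge\lambda_* ,\tag{23}$$

for any real linear combination $A$ of the $X^a,T^\mu$ whose comoving coefficients have Euclidean norm at most one.

## 4 Quantization map and semi-classical limit

### 4.1 Exact properties and error estimates

For bounded measurable $f$, define

$$\mathcal Q(f)=\int_{\mathcal M}\Omega\ f(\xi)\,|\xi\rangle\langle\xi| .\tag{24}$$

This map is positive, and (20) implies

$$\mathcal Q(1)=\mathbb 1,\qquad\|\mathcal Q(f)\|\le\|f\|_0,\qquad U(g)\mathcal Q(f)U(g)^{-1}=\mathcal Q(f\circ g^{-1}),\qquad\mathrm{tr}\,\mathcal Q(f)=\int\Omega f ,\tag{25}$$

the last relation for integrable $f$.

The semi-classical limit takes the following form. *There are constants $C$ and $j$ such that, for all $L\ge2$ and all smooth $f,h$ with bounded derivatives supported in $|x^4|\ge L$,*

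$$\big\|\mathcal Q(f)\mathcal Q(h)-\mathcal Q(fh)\big\|\le\frac CL\,\|f\|_j\|h\|_j ,\tag{26}$$

$$\big\|[\mathcal Q(f),\mathcal Q(h)]-i\mathcal Q(\{f,h\})\big\|\le\frac C{L^2}\,\|f\|_j\|h\|_j ,\tag{27}$$

$$\big|\langle\xi|\mathcal Q(f)|\xi\rangle-f(\xi)\big|\le\frac CL\,\|f\|_j\qquad\text{for }|x^4(\xi)|\ge L .\tag{28}$$

*If $f$ is in addition supported in a ball of radius one, located anywhere, then*

$$\big\|[T_\mu,[T^\mu,\mathcal Q(f)]]+\mathcal Q(\{t_\mu,\{t^\mu,f\}\})\big\|\le\frac CL\,\|f\|_j .\tag{29}$$

The bracket $\{f,h\}$ is of order $1/L$, so (27) is also a relative error $O(1/L)$. From (25) and (28) we get $\|f\|_0-C\|f\|_j/L\le\|\mathcal Q(f)\|\le\|f\|_0$. The functions may depend on the fiber, so higher-spin modes are included.

For bounded $L$ the estimates follow from (25) and the Schwartz bounds on the states, by enlarging $C$. We may therefore take $L$ large, and in (29) take the ball to lie at late times. Fix $\delta>0$ such that $\mathcal U$ contains the closed balls of radius $5\delta$ around $\xi_{\pm1}$.

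### 4.2 Local estimates

Suppose first that $f$ and $h$ are supported in one ball of radius $5\delta$. By exact covariance we can move its center to $\xi_\lambda$ without changing any norm. Put $\hbar=1/|\lambda|$, $F(z)=f(\xi/\hbar)$ and $H(z)=h(\xi/\hbar)$.

Let $\mathcal W(Z;z)$ be the Wigner function of the profile $\gamma$ in (21). Normalization and the parity of $\gamma_0$ give

$$\int\mathcal W\,d^6Z=1,\qquad\int Z\,\mathcal W\,d^6Z=O(\hbar^{1/2}),$$

and the second estimate also holds for all $z$-derivatives.

Insert (21) into (24). The ball has volume $O(\hbar^{-3})$, so the remainder stays negligible. Since $\Omega$ is the normalized Liouville measure, the main term is the semi-classical Weyl operator with symbol

$$\int d^6Z\ F(z-\sqrt\hbar Z)\,\mathcal W(Z;z-\sqrt\hbar Z).$$

Expand in the shift $\sqrt\hbar Z$, with second-order remainder. The linear term is $O(\hbar)$ by the moment estimate, and hence

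$$\mathcal Q(f)=\mathrm{Op}_\hbar(F+\hbar F_1)+O(\hbar^\infty).\tag{30}$$

Each Schwartz seminorm of $F_1$ is bounded by finitely many derivatives of $F$, uniformly in $\hbar$.

We now use the Weyl calculus [14, ch. 4]. The norm of $\mathrm{Op}_\hbar(F)$ is bounded by finitely many derivatives of $F$, and

$$\mathrm{Op}_\hbar(F)\,\mathrm{Op}_\hbar(H)=\mathrm{Op}_\hbar\big(FH+\tfrac{i\hbar}2\{F,H\}+O(\hbar^2)\big).$$

Since $\{f,h\}$ corresponds to $\hbar\{F,H\}$, this proves (26) and (27) for such $f,h$.

For (29), the coefficients of $T^\mu$ can be cut off away from the support of the wave packets. The same calculus then gives

$$[T^\mu,\mathrm{Op}_\hbar(F+\hbar F_1)]=i\,\mathrm{Op}_\hbar(\{t^\mu,F\}+\hbar F_2),$$

with $F_2$ bounded in the same way as $F_1$. The remainder in (21) stays negligible, because $T^\mu$ acts continuously on $\mathcal S(\mathbb R^4)$. Applying this twice and using a finite partition of unity proves (29).

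Pairing (30) with the Wigner function at the center of the ball proves (28) for local $f$. For general $f$, choose a cutoff $0\le\vartheta\le1$ around $\xi$ with $\vartheta(\xi)=1$. Positivity and completeness give

$$|\langle\xi|\mathcal Q((1-\vartheta)f)|\xi\rangle|\le\|f\|_0\big(1-\langle\xi|\mathcal Q(\vartheta)|\xi\rangle\big)\le C\hbar\,\|f\|_0 .$$

This establishes (28) in general.

### 4.3 Global estimates

The local errors cannot simply be summed, since the slices have infinite volume. We use instead the isometry

$$V:\mathcal H_0\to L^2(\mathcal M,\Omega),\qquad(V\psi)(\xi)=\langle\xi|\psi\rangle .$$

Then $\mathcal Q(f)=V^\dagger fV$, and the projector $\Pi=VV^\dagger$ has kernel $\langle\xi|\xi'\rangle$.

Restrict this kernel to $\max(|\lambda|,|\lambda'|)\ge L$. The resulting operator is $\Pi$ minus a compression of $\Pi$, so its norm is at most $2$. Split it as $\Pi_1+\Pi_{\rm far}$, according to whether $d(\xi,\xi')<\delta$ or not. In appendix A.3 we prove

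$$\|\Pi_{\rm far}\|=O(L^{-\infty}).\tag{31}$$

Let $E(f,h)$ be the operator inside the norm in (26) or (27). Then $VEV^\dagger$ equals

$$\Pi(f\Pi h-fh)\Pi\qquad\text{or}\qquad\Pi\big(f\Pi h-h\Pi f-i\{f,h\}\big)\Pi .$$

Every $\Pi$ stands next to a function supported in $|\lambda|\ge L$. By (31) we can replace each one by $\Pi_1$, with error $O(L^{-\infty})\|f\|_1\|h\|_1$. Call the result $E_1(f,h)$. It enlarges supports by at most $3\delta$.

Choose a maximal $\delta$-separated set of points in $\mathcal M$, and partition $\mathcal M$ into cells $C_i$, each within distance $\delta$ of one of these points. By homogeneity, the balls of radius $4\delta$ around the points have bounded overlap. Hence

$$\|E_1\varphi\|^2\le C\sum_i\|E_11_{C_i}\varphi\|^2,\qquad\text{so that}\qquad\|E_1\|\le C\sup_i\|E_11_{C_i}\| .$$

Let $\vartheta_i$ be cutoffs with uniformly bounded derivatives, equal to $1$ on these balls and supported within radius $5\delta$. Then

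$$E_1(f,h)1_{C_i}=E_1(\vartheta_if,\vartheta_ih)1_{C_i}.$$

Using (31) once more, the norm of the right-hand side is at most $\|E(\vartheta_if,\vartheta_ih)\|$ plus a negligible error. This was estimated in section 4.2, uniformly in $i$. The proof of (26) and (27) is complete.

## 5 $SO(3,1)$ versus $SO(4,1)$

The generators $X^a$ form a vector of $SO(4,1)$, so one may ask for a quantization map with this larger covariance. Let $\mathcal N$ be the phase space of section 2.2 including $x^4=0$, or the hyperboloid $H^4$, or the bundle $\mathbb CP^{1,2}\to H^4$.

*There is no positive, unital, $SO(4,1)$-equivariant linear map from the bounded continuous functions on $\mathcal N$ to the operators on $\mathcal H_0$.*

The argument is a form of Herz's majorization principle [18]. The group $SO(4,1)$ acts conformally on $S^3$. A continuous function on $S^3$ defines one on $\mathcal N$, either through the direction of the null vector $x^a$ or by harmonic extension to $H^4$. This assignment is positive, unital and equivariant. It therefore suffices to exclude such a map $\mathcal Q'$ on $C(S^3)$.

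Since $\phi_0$ is $SO(4)$-invariant, $\langle\phi_0|\mathcal Q'(f)\phi_0\rangle=\int f\,d\nu$, where $\nu$ is the uniform probability measure. Let $\phi'=U(g)\phi_0$ for a boost of rapidity $\chi$. By equivariance, the corresponding measure for $\phi'$ is $P^3d\nu$, with $P=(\cosh\chi-\sinh\chi\cos\theta)^{-1}$.

A positive map on a commutative algebra is completely positive. Applying it to the non-negative matrix $\left(\begin{smallmatrix}f&1\\1&1/f\end{smallmatrix}\right)$ with $f=P^{3/2}$ gives

$$|\langle\phi_0|\phi'\rangle|\le\langle\phi_0|\mathcal Q'(f)\phi_0\rangle^{1/2}\langle\phi'|\mathcal Q'(1/f)\phi'\rangle^{1/2}=\int P^{3/2}d\nu=1-\tfrac9{32}\chi^2+O(\chi^3),$$

where we used $\int\cos^2\theta\,d\nu=\frac14$. On the other hand, a Gaussian integral gives

$$\langle\phi_0|\phi'\rangle=\mathrm{sech}^2(\chi/2)=1-\tfrac8{32}\chi^2+O(\chi^4).$$

This is a contradiction for small $\chi$.

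In particular, no $SO(4,1)$-covariant family of states on $\mathcal N$, pure or mixed, resolves the identity with an invariant positive measure. Equivariant maps which are not positive are not excluded.

## 6 Conclusion and outlook

Minimal covariant quantum space-time admits coherent states which are exactly covariant under the FLRW isometries, exactly complete for the symplectic volume form, and optimally localized at late times. Restoring $r$, the resolution is $\sqrt{r|x^4|/2}$, and the relative error of the Poisson description is $O(r/|x^4|)$ in operator norm. Both depend only on cosmic time. The semi-classical interpretation proposed in [1] therefore holds on the whole late-time universe, with a single quantization map.

By (20), the string modes $|\xi\rangle\langle\xi'|$ resolve the identity on the Hilbert–Schmidt operators, with measure $\Omega\times\Omega$. Traces of positive or trace-class operators on that space can thus be written exactly as $SO(3,1)$-covariant integrals. This should be useful for loop computations in the IKKT model. Our estimates are kinematical, and they give no semi-classical description of the layer $|x^4|<\lambda_*r$.

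## A Appendix

### A.1 Proof of (17)

Since $K_0'=-K_1$ and $K_0\le K_1$,

$$\beta=6K_0(3)+\int_3^\infty K_0\,dk\le7K_0(3).$$

For the bound on $b$, introduce

$$\tilde G_k(s)=c^3e^{ik\tau}I_1(kc)=\int e^{is\omega}\tilde\rho_k(\omega)\,d\omega .$$

By Weber's integral, $\mathrm{sgn}(k)\,\tilde G_k(s)$ is the expectation value of $e^{isD}$ in the vector $\pi^{-1}|q_2|I_1(\kappa|q_1|)e^{-|q|^2/2}$. Hence $k\tilde\rho_k\ge0$.

Using $c^2+\tau^2=1$, both $(1+\partial_k^2)G_k$ and $(2\partial_k+k^{-1})\tilde G_k$ are equal to

$$c^2e^{ik\tau}\Big[2c^2I_0(kc)+\Big(2i\tau-\frac1k\Big)cI_1(kc)\Big].$$

Therefore $(1+\partial_k^2)\rho_k=(2\partial_k+k^{-1})\tilde\rho_k$.

On $[-3,3]$ consider the even function

$$\zeta(k)=\tfrac12\Big[|k|K_1(|k|)-3K_1(3)+\tfrac12K_0(3)(k^2-9)\Big],\qquad\zeta'(k)=\tfrac k2\big[K_0(3)-K_0(|k|)\big].$$

Its derivative is absolutely continuous, and both $\zeta$ and $\zeta'$ vanish at $\pm3$. Moreover $k\zeta'\le0$, so $\zeta\ge0$. One more differentiation shows that $w=\zeta+\zeta''+m$, where

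$$m(k)=\tfrac12\Big[3K_1(3)-K_0(3)+\tfrac12K_0(3)(9-k^2)\Big]>0 .$$

Integration by parts gives

$$\int_{-3}^3(\zeta+\zeta'')\rho_k\,dk=\int_{-3}^3\Big(\frac\zeta k-2\zeta'\Big)\tilde\rho_k\,dk\ge0 .$$

Since $m$ is even, (13) now implies

$$b\ge\int_{-3}^3m\,\rho_k\,dk\ge\rho_0\int_{-3}^3m\,dk=\big(9K_1(3)+6K_0(3)\big)\rho_0\ge15K_0(3)\,\rho_0 .$$

### A.2 Proof of (21)

Put $\bar y=\sqrt\hbar\,y$, and let $(y_\xi,\varpi_\xi)$ be the coordinates of $\xi\in\mathcal U$. We claim that, up to a phase and an $O(\hbar^\infty)$ remainder, $|\xi/\hbar\rangle$ has the form

$$\alpha(\bar y;\xi,\hbar)\,e^{i\Phi(\bar y;\xi)/\hbar},\qquad\Phi(y_\xi)=0,\quad\nabla\Phi(y_\xi)=\varpi_\xi,\quad\mathrm{Im}\,\Phi\ge C^{-1}|\bar y-y_\xi|^2 .\tag{32}$$

Here $\Phi$ is smooth. The amplitude $\alpha$ is supported in a fixed compact subset of $\mathbb R^3_+$. It has an asymptotic expansion in non-negative integer powers of $\hbar$, valid with all derivatives in $\bar y$ and $\xi$, whose leading term is non-zero at $y_\xi$.

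**The reference points.** Let $\xi=\xi_\lambda$ with $\lambda$ near $1$, and $k=k(\lambda/\hbar)$. The case $\lambda$ near $-1$ follows by complex conjugation.

The state $\phi_k$ is $e^{k/2}/\pi$ times an average of modulated Gaussians of unit width, centered on the circle $|q_1|=\sqrt k$, $q_2=0$. Also, $N(k)$ is of order $k^{3/2}e^k$. Multiplying by a fixed cutoff in $\bar y$, equal to $1$ on a neighborhood of the $y_\xi$, therefore changes the normalized state only by $O(\hbar^\infty)$ in $\mathcal S(\mathbb R^4)$.

On the support of the cutoff we use

$$I_0(x)\sim\frac{e^x}{\sqrt{2\pi x}}\Big(1+\frac1{8x}+\dots\Big),\qquad x=(1+i)\sqrt k\,y_1 .$$

This expansion may be differentiated termwise. By (18), $\sqrt{\hbar k}=\sqrt{2\lambda}+O(\hbar)$, also with a differentiable expansion in $\hbar$. Thus $\sqrt{y_1}\,\phi_k$ is a multiple of (32), with

$$\Phi=\sqrt{2\lambda}\,\big(\bar y_1-\sqrt{2\lambda}\big)+\tfrac i2|\bar y-y_\xi|^2 .$$

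The operator $\hbar D=-\frac{i\hbar}2(\bar y\cdot\nabla_{\bar y}+\frac32)$ preserves this form, and multiplies the leading amplitude at $y_\xi$ by $\lambda\neq0$.

**Nearby points.** Choose $g$ near the identity, depending smoothly on $(u,v)$. By (3), $U(g)$ acts through a change of the variable $y$ which is homogeneous of degree one, and a smooth multiplier of degree zero. This preserves (32). It moves $(y_\xi,\varpi_\xi)$ by the cotangent lift, which is the classical action of $g$. By Laplace's method, normalizing the cut-off state also preserves (32).

**The profile.** Finally put $\bar y=y_\xi+\sqrt\hbar\,Y$. Then

$$\frac\Phi\hbar=\frac{\varpi_\xi\cdot Y}{\sqrt\hbar}+\frac12\Phi''(Y,Y)+\frac{\sqrt\hbar}6\Phi'''(Y,Y,Y)+O(\hbar|Y|^4).$$

The linear term is absorbed in $W$. The quadratic term gives the even Gaussian $\gamma_0$. The cubic term and the linear term of $\alpha$ give the odd function $\gamma_1$. By the lower bound on $\mathrm{Im}\,\Phi$, the remainder and all its derivatives in $Y$ and $\xi$ are bounded by $\hbar$ times a polynomial times a Gaussian. This is (21).

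### A.3 Proof of (31)

Let $\Lambda=\max(|\lambda|,|\lambda'|)\ge L$ and $d(\xi,\xi')\ge\delta$. Let $\chi$ be the distance between $u$ and $u'$ in $H^3$. We first assume that both points lie outside the Bounce layer.

**Decay in time.** We may take $\xi=\xi_\lambda$ and $|\lambda'|=\Lambda$. The Euclidean distance between $(x,t)$ and $(x',t')$ in $\mathbb R^9$ is then at least $C^{-1}\Lambda e^\chi$. For $\cosh\chi\ge2$ this follows from $x'^0-x^0\ge\frac12\Lambda\cosh\chi$. For $\cosh\chi\le2$ it follows by rescaling to $\Lambda=1$ and compactness.

Choose a linear combination $A$ of the $X^a,T^\mu$, with unit coefficient vector, such that $a'-a$ equals this distance. Here $a$ and $a'$ are its classical values at the two points. The comoving coefficients of $A$ at $\xi'$ have norm at most $e^\chi$. Expand

$$(a'-a)^{2l}=\big((A-a)-(A-a')\big)^{2l}$$

between the two states and apply (23). This gives, for every $l$,

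$$|\langle\xi|\xi'\rangle|\le C_l\Big(\frac{e^\chi\sqrt\Lambda}{\Lambda e^\chi}\Big)^{2l}=C_l\,\Lambda^{-l}.\tag{33}$$

**Decay in space.** We use the Cartan decomposition of $SL(2,\mathbb C)$ and absorb the $SU(2)$ factors into the states. With $\epsilon=e^{-\chi/2}$, the overlap becomes

$$\epsilon^2\int d^4q\ \bar\psi(q_1,\epsilon q_2)\,\psi'(\epsilon q_1,q_2).$$

By (21), the Schwartz seminorms of $\psi$ and $\psi'$ grow at most polynomially in $\Lambda$. The same therefore holds for the $\epsilon$-derivative of the integral, uniformly on $[0,1]$.

At $\epsilon=0$ the integral factorizes. Since $\psi=D\phi$ for a Schwartz function $\phi$,

$$\int d^2q_1\ \psi(q_1,0)=-i\int d^2q_1\ \big(\tfrac12q_1\cdot\nabla_1+1\big)\phi(q_1,0)=0 .$$

Hence $|\langle\xi|\xi'\rangle|\le C\Lambda^Me^{-3\chi/2}$ for some fixed $M$. Taking the geometric mean with (33), with weights $5/6$ and $1/6$, we obtain for every $l$

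$$|\langle\xi|\xi'\rangle|\le C_l\,\Lambda^{-l}e^{-5\chi/4}.\tag{34}$$

**Schur test.** The bound (34) is not integrable over $H^3$. As in [18], we use the positive spherical function as a weight. Let $\Xi(u)=\chi_u/\sinh\chi_u$, where $\chi_u$ is the distance from the origin. The mean of $\Xi$ over the sphere of radius $\chi$ around $u$ is $\Xi(u)\,\chi/\sinh\chi$. Therefore

$$\int du'\,e^{-5\chi/4}\,\Xi(u')=4\pi\,\Xi(u)\int_0^\infty e^{-5\chi/4}\chi\sinh\chi\,d\chi=C\,\Xi(u).$$

Furthermore, $\sup_\lambda\int_{\Lambda\ge L}\Lambda^{-l}\lambda'^2d\lambda'\le CL^{3-l}$ for $l>3$. By the Schur test, this part of $\Pi_{\rm far}$ has norm $O(L^{-\infty})$.

**The Bounce layer.** Let $V_*$ and $V_L$ be $V$ followed by restriction to $|\lambda|<\lambda_*$ and to $|\lambda|\ge L$, respectively. For large $L$, the remaining part of $\Pi_{\rm far}$ is $V_*V_L^\dagger$ plus its adjoint.

By (8), $V_*^\dagger V_*$ acts as the matrix $B(\omega)$. Similarly, $V_L^\dagger V_L$ acts as a matrix $0\le S_L(\omega)\le\mathbb 1_2$, with trace $2\int_{|k|\ge k(L)}w\rho_k\,dk$. Thus

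$$\|V_*V_L^\dagger\|^2\le\sup_\omega\|B(\omega)\|\,\|S_L(\omega)\| .$$

Let $k>0$. By (11), $\rho_k$ is the convolution of $\mathrm{sech}(\pi\omega)$ with the non-negative spectral density of the $q_1$ factor of $\phi_k$. The latter has Fourier transform $G_k/c$, which is analytic for $|\mathrm{Im}\,s|<\pi$. Evaluating it at $s=i\pi/2$ and using $\mathrm{sech}(\pi x)\le2e^{\pi x/2}$, we find

$$\rho_k(\omega)\le2\sqrt2\,e^{\pi\omega/2}e^{-k}I_0(\sqrt2k).$$

By symmetry, $\rho_k(\omega)\le3e^{\pi|\omega|/2+|k|/2}$ for both signs of $k$. Since $w\le C|k|^{1/2}e^{-|k|}$ for $|k|\geq 3$ and $k(L)=2L+O(1)$, this gives

$$\|S_L(\omega)\|\le Ce^{\pi\omega/2-L/2}.$$

For $\omega\le L/4$ this is exponentially small in $L$. For $\omega\ge L/4$ we have $\|B(\omega)\|=O(L^{-\infty})$ and $\|S_L(\omega)\|\le1$. This completes the proof of (31).
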